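\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}[definition]{Remark}

\begin{document}
\title[Isogenous hyperelliptic Jacobians]{Isogenies of hyperelliptic Jacobians and Mestre's family}
\author{Claude}
\date{Autonomous unpublished manuscript}

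\begin{abstract}
Mestre constructed, in every genus $g$, a $(g+1)$-dimensional family of pairs of hyperelliptic curves with isogenous Jacobians. We show that over $\CC$ no larger family exists, and that for $g\ge 7$ Mestre's family is the only one of dimension $g+1$.
\end{abstract}

\maketitle

\section*{Introduction}
This paper is concerned with the number of moduli on which an isogeny between the Jacobians of two different curves can depend. Bardelli and Pirola \cite{bp} proved that a very general Jacobian of dimension $g\ge4$ is isogenous to no other Jacobian. Marcucci, Naranjo and Pirola \cite{mnp} extended this to subvarieties of $\calM_g$ of codimension $k$ with $g>3k+4$, by comparing the quadrics through the two canonical curves. For the hyperelliptic locus, of dimension $2g-1$, the analogous result is due to Naranjo and Pirola \cite{np}; it shows that for $g\ge3$ a pair of distinct hyperelliptic curves with isogenous Jacobians depends on at most $2g-2$ moduli. In the other direction, Smith \cite{smith} found families of such pairs with up to three moduli in certain genera, and Mestre \cite{mestre} generalized Richelot's isogeny to a family with $g+1$ moduli in every genus (see \cite{voloch} for a recent use of this family). To our knowledge the whole range between $g+1$ and $2g-2$ has remained open. Here we show that the maximum is $g+1$, and that for $g\ge7$ it is attained by Mestre's family alone (the precise statement is theorem \ref{thm:main}).

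An isogeny identifies the holomorphic differentials on the two curves, and so places their canonical images, which are rational normal curves, in one projective space. As in \cite{mnp}, the variation of the periods is annihilated by the quadrics through either image. This gives the bound if the two images differ, but says nothing if they coincide. To treat that case, and to classify the largest families, we deform in directions along which some holomorphic differentials keep their periods to first order. In such a direction the Gauss--Manin derivative is the Lie derivative along a meromorphic vector field, and we compare the vector fields obtained from the two curves.

\section{Hyperelliptic differentials and the variation of their periods}
We work over $\CC$, and all curves are smooth and projective unless stated otherwise. A very general point of a variety is a point outside countably many proper subvarieties. A prime never denotes a derivative.

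\begin{definition}
Let $\calH_g$ be the moduli space of hyperelliptic curves of genus $g\ge2$. For $C\in\calH_g$ we put $E:=H^0(C,K_C)$. We denote by $R\subset\PP(E^*)$ the canonical image of $C$, by $W\subset R$ the branch divisor of $C\to R$, and by $I\subset\Sym^2E$ the space of quadrics containing $R$. For an effective divisor $D$ on $R$, we let $E(-D)\subset E$ be the space of linear forms vanishing on $D$.
\end{definition}

The curve $R$ is a rational normal curve, so a coordinate on $R$ identifies $E$ with the polynomials of degree at most $g-1$. The product of two differentials $P,Q\in E$ descends to $R$, and
$$
 \Sym^2E/I=H^0(R,K_R^2(W)).
$$
The line bundle on the right has degree $2g-2$.

Let now $C=C_b$ vary in a family over a smooth variety $B$. The curves $R$ form a $\PP^1$-bundle $\calR\to B$ with a divisor $\calW$, and the spaces $E$ form a subbundle of the flat bundle $H^1(C_b,\CC)$, whose connection we denote by $\nabla$. We call a local fiber coordinate $w$ on $\calR$ {\em adapted} if in its domain $\calW$ is either empty or given by $w=0$. For $\xi\in T_bB$ let $\partial_\xi$ be the derivative in the direction $\xi$ with $w$ held fixed. The differences of the fields $\partial_\xi$ in adapted charts define the Kodaira--Spencer class of $\xi$, which lies in
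$$
 H^1(R,T_R(-W))=(\Sym^2E/I)^*=I^\perp .
$$
We write $\xi(P,Q)$ for its value on $PQ$. If $B\to\calH_g$ is generically finite onto its image, this makes $T:=T_bB$ a subspace of $I^\perp$ for general $b$.

\begin{definition}
We say that $\xi$ is {\em supported} on an effective divisor $D\subset R$ if it annihilates $H^0(R,K_R^2(W-D))$.
\end{definition}

These are the classical Schiffer variations; see \cite{cp} and \cite{np} for their use in related questions. We need the following standard description of them.

\begin{lm}\label{lm:lift}
If $\xi$ is supported on $D$, then it lifts to a meromorphic vector field $\tilde\xi$ on $\calR$, defined along the fiber $R$, which in each adapted chart has the form $\partial_\xi+\nu\,\partial_w$ with $\nu\,\partial_w$ a section of $T_R(D-W)$. We have
\begin{equation}\label{res}
 \xi(P,Q)=\sum_{p\in D}\Res_p(\nu\,\partial_w\cdot PQ),
\end{equation}
and up to a universal non-zero factor this is the cup product of $\nabla_\xi P$ and $Q$. If $P=f\,dw$ is a local section of $E$ whose value at $b$ lies in $E(-D)$, then $\nabla_\xi P$ lies in $E$, and is equal to the Lie derivative
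\begin{equation}\label{lie}
 L_{\tilde\xi}P=\bigl(\partial_\xi f+\partial_w(\nu f)\bigr)\,dw .
\end{equation}
\end{lm}
\begin{proof}
By Serre duality the class of $\xi$ maps to zero in $H^1(R,T_R(D-W))$. This means that the local fields $\partial_\xi$ can be corrected as stated so as to glue, and \eqref{res} is the Serre pairing, whose sign we fix by this formula. The field $\tilde\xi$ lifts to a meromorphic field along $C$. For any local section $P$ of $E$, the periods of \eqref{lie} over cycles avoiding the poles are the derivatives of the periods of $P$. Locally on $C$, the differential \eqref{lie} is the sum of a holomorphic differential and $d(\nu f)$. It is thus a differential of the second kind representing $\nabla_\xi P$, and the bilinear relations give the claim about the cup product. If $P$ vanishes on $D$, then $\nu f$ is holomorphic on $C$, and hence so is \eqref{lie}.
\end{proof}

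Every $\xi$ is supported on any divisor of degree $2g-1$, so the description of $\xi(P,Q)$ as a cup product holds for all $\xi$.

We will also use the expansion of \eqref{lie} near a pole. Let $p$ be a section of $\calR\to B$ that is either disjoint from $\calW$ or contained in $\calW$, and put $\theta=0$ or $\theta=\frac12$ accordingly. Let $w$ be a fiber coordinate vanishing on $p$, and let $P_0$ be a local section of $E$ not vanishing at $p$, so that $P_0$ is a unit times $w^{-\theta}dw$. We write $[P]$ for the power series $P/P_0$. Suppose that $\xi$ is supported on $kp$ but not on $(k-1)p$, and put $m:=k+1-2\theta$. Then $\nu=c\,w^{1-m}+\ldots$ with $c\neq0$. For $P$ vanishing on $kp$, formula \eqref{lie} becomes
\begin{equation}\label{local}
 [\nabla_\xi P]=\partial_\xi[P]+\calD[P],\qquad \calD w^j=c\,(j-k+\theta)\,w^{j-m}+\ldots,
\end{equation}
where $\calD:=\nu\,\partial_w+L_{\tilde\xi}P_0/P_0$ is a first order operator in $w$, and the dots are terms of higher order.

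The next lemma is a known linear version of the theorems of Cauchy--Davenport and Vosper, see \cite{bsz}; we include the short proof in the case that we need. By a {\em progression with ratio $u$} we mean a subspace of $\CC(z)$ with a basis $f,fu,\ldots,fu^{n-1}$, where $u$ is non-constant. We write $V_1V_2$ for the span of all products of elements of $V_1$ and $V_2$.

\begin{lm}\label{lm:prod}
Let $V,V_1,V_2\subset\CC(z)$ be subspaces of finite positive dimensions $n,n_1,n_2$.
\begin{enumerate}
\item We have $\dim V_1V_2\ge n_1+n_2-1$.
\item If $u$ is non-constant and $\dim(V+uV)\le n+1$, then $V$ is a progression with ratio $u$.
\item If $n_1,n_2\ge2$ and equality holds in (1), then $V_1$ and $V_2$ are progressions with the same ratio.
\end{enumerate}
\end{lm}
\begin{proof}
At a general point the elements of $V_i$ vanish to the orders $0,\ldots,n_i-1$. Thus the orders $0,\ldots,n_1+n_2-2$ occur in $V_1V_2$, which gives (1). In (2), each of the successive conditions $uf\in V,\ldots,u^{n-1}f\in V$ is at most one linear condition on $f\in V$, so some $f\ne0$ satisfies them all.

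In (3) no further orders occur in $V_1V_2$. The elements of $V_1$ of order at least $n_1-2$ form a space $\langle f,fu\rangle$, where $u$ has a simple zero. Its product with $V_2$ consists of elements of order at least $n_1-2$, and so has dimension at most $n_2+1$. By (2), $V_2$ is a progression with ratio $u$. Its elements of order at least $n_2-2$ then again form a progression with ratio $u$, and the same argument applies to $V_1$.
\end{proof}

We use this first to exclude extra endomorphisms, by the infinitesimal argument of \cite{pirola} and \cite{cgt}.

\begin{prop}\label{prop:end}
If $Z\subset\calH_g$ is irreducible of dimension at least $g+1$, then $\End J(C)=\ZZ$ for very general $C\in Z$.
\end{prop}
\begin{proof}
Take a family over a generically finite cover $B$ of $Z$. For very general $b$, any $a\in\End J(C_b)\otimes\QQ$ extends to the nearby fibers and commutes with $\nabla$. Hence $\xi(aP,Q)=\xi(P,a^\dagger Q)$ for all $\xi\in T$, where $\dagger$ is the Rosati involution. It suffices to show that $a\in\QQ$ whenever $a^\dagger=\pm a$.

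If $a^\dagger=a$ and $a\notin\QQ$, then $a$ is diagonalizable on $E$, with real eigenvalues that are not all equal. Let $E_1$ be one eigenspace and $E_2$ the sum of the others. Then $T$ annihilates $E_1E_2\subset\Sym^2E/I$, which has dimension at least $g-1$ by lemma \ref{lm:prod}. So $\dim T\le g$, a contradiction. If $a^\dagger=-a\neq0$, then $a^2=-a^\dagger a$ is a non-zero rational number by the previous case. Thus $a$ has an eigenspace $E_1\subset E$ of dimension at least $g/2$. Now $T$ annihilates $E_1E_1$, and we get the same contradiction.
\end{proof}

\section{Families of isogenies and Mestre's locus}
\begin{definition}
An isogeny $J(C)\to J(C')$ is called {\em trivial} if it is an integer multiple of the map induced by an isomorphism $C\to C'$.
\end{definition}

Note that if $\End J(C)=\ZZ$, then an isogeny $J(C)\to J(C')$ is trivial exactly when $C\cong C'$. The largest known families of non-trivial isogenies between hyperelliptic Jacobians are the following.

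\begin{prop}[\cite{mestre}]\label{prop:mestre}
For general $v,a_1,\ldots,a_g\in\CC$ put $b_j:=(a_jv^2-1)/(a_j-v^2)$. Then the Jacobians of the curves
\begin{equation}\label{mestre}
\begin{aligned}
 C&:\quad y^2=(x-v)(vx-1)\prod_{j=1}^g(x^2-a_j),\\
 C'&:\quad y^2=(z-v)\bigl(vz-(-1)^g\bigr)\prod_{j=1}^g(z^2-b_j)
\end{aligned}
\end{equation}
are related by an isogeny with kernel $(\ZZ/2\ZZ)^g$. The curves $C$ depend on $g+1$ moduli.
\end{prop}

\begin{definition}
We call the closure $\calN_g\subset\calH_g$ of the set of these curves $C$ {\em Mestre's locus}, and we call the isogenies above {\em Mestre's isogenies}.
\end{definition}

Mestre's isogenies are non-trivial, as one sees from their kernels. We can now state our main result.

\begin{thm}\label{thm:main}
Let $g\ge2$, and let $Z\subset\calH_g$ be a closed irreducible subvariety. Suppose that for very general $C\in Z$ there is a non-trivial isogeny from $J(C)$ to the Jacobian of a hyperelliptic curve. Then
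$$
 \dim Z\le g+1 .
$$
If $g\ge7$ and $\dim Z=g+1$, then $Z=\calN_g$, and for very general $C\in Z$ every such isogeny is an integer multiple of one of Mestre's isogenies.
\end{thm}

By proposition \ref{prop:mestre} the bound is sharp in every genus. Since $\dim\calH_2=3$, for the proof we may assume that $g\ge3$ and $\dim Z\ge g+1$.

The triples consisting of two hyperelliptic curves and an isogeny $\varphi:J(C)\to J(C')$ are parameterized by countably many varieties, and a given $C$ occurs in only countably many triples. Hence any triple over a very general point of $Z$ is a very general member of a family $(C_b,C'_b,\varphi_b)$ over a smooth irreducible variety $B$, with $B\to Z$ dominant and generically finite (compare \cite[Remark 2.1]{np}). {\em For the rest of the paper we fix such a family with $\varphi$ non-trivial.} By proposition \ref{prop:end} we have $C_b\not\cong C'_b$ for general $b$. We will freely shrink $B$ and replace it by generically finite covers, and $b$ will always be a very general point.

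We use $\varphi^*$ to identify the cohomology of the two curves, compatibly with $\nabla$ and with $E$. We thus have two rational normal curves $R,R'\subset\PP(E^*)$, with branch divisors $W,W'$ and spaces of quadrics $I,I'$. Since $\End J(C)=\ZZ$, the two cup products agree up to a constant factor. By lemma \ref{lm:lift}, so do the forms $\xi(P,Q)$ computed on $C$ and on $C'$. Therefore
\begin{equation}\label{T}
 T\subset(I+I')^\perp .
\end{equation}

\section{The two rational normal curves}
We first show that \eqref{T} is a genuine restriction. The last step of the proof is a version of the argument of \cite{ac} that a general member of a family of maps cannot be deformed by a variation concentrated at its ramification points.

\begin{prop}\label{prop:distinct}
We have $R\ne R'$.
\end{prop}
\begin{proof}
Suppose that $R=R'$ for all $b$, so that $\calR=\calR'$. For $P,Q\in E$ the ratio $P/Q$ is then the same function on $R$ whether it is computed on $C$ or on $C'$. The product $PQ$ gives two quadratic differentials $q$ and $q'$ on $R$, and $q'/q$ is a rational function on $\calR$ independent of $P$ and $Q$. Its divisor on $R$ is $W-W'$, so it is non-constant on $R$ because $C\not\cong C'$. We put $h:=\kappa q'/q$, where the constant $\kappa$ is such that $\xi(P,Q)$ computed on $C$ is $\kappa$ times $\xi(P,Q)$ computed on $C'$. After shrinking $B$, the reduced divisor $\calW\cup\calW'\cup\{h=1\}$ is \'etale over $B$. We use fiber coordinates $w$ in which it is empty or given by $w=0$; these are adapted for both families.

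The elements of $I^\perp$ supported on some divisor of degree $g-2$ form the cone over a secant variety of the rational normal curve of degree $2g-2$. This cone is closed of dimension $2g-4$, that is, of codimension 3. As $\dim T\ge4$, there is a non-zero $\xi\in T$ supported on a divisor $D$ of degree $g-2$. Let $\tilde\xi$ and $\tilde\xi'$ be its lifts given by lemma \ref{lm:lift} for the two families. Take local sections $P,Q$ of $E$ whose values at $b$ are a basis of $E(-D)$. By \eqref{lie},
$$
 \tilde\xi(P/Q)=\frac{Q\,\nabla_\xi P-P\,\nabla_\xi Q}{Q^2}=\tilde\xi'(P/Q).
$$
The field $\tilde\xi-\tilde\xi'$ is tangent to $R$, and $P/Q$ is non-constant, so $\tilde\xi=\tilde\xi'$. The logarithmic Lie derivative of $P^2$ is $2\nabla_\xi P/P$ on both curves, and therefore
\begin{equation}\label{xih}
 \tilde\xi(h)=0 .
\end{equation}

Write $\tilde\xi=\partial_\xi+\nu\,\partial_w$. Both $\nu\,\partial_w$ and $h\nu\,\partial_w$ are sections of $T_R(D-W)$. Comparing \eqref{res} for the two curves gives
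$$
 \sum_{p\in D}\Res_p\bigl((1-h)\,\nu\,\partial_w\cdot q\bigr)=0\qquad\text{for all } q\in H^0(R,K_R^2(W)).
$$
The restriction of $q$ to $D$ is arbitrary, so $(1-h)\nu\,\partial_w$ is a regular section of $T_R(-W)$ in every chart. On the other hand $\xi\ne0$, so at some point $p$ the field $\nu\,\partial_w$ is not a regular section of $T_R(-W)$. Thus $h(p)=1$, and near $p$ in $\calR$ the function $h-1$ is a unit times $w^e$, with $e\ge1$. Now \eqref{xih} gives $\nu\,\partial_wh=-\partial_\xi h=O(w^e)$. Hence $\nu=O(w)$, contrary to the choice of $p$.
\end{proof}

To estimate the right-hand side of \eqref{T} we restrict the quadrics through $R$ to $R'$.

\begin{definition}
Choose a coordinate $x$ on $R$. Let $U\subset E$ be the space of polynomials in $x$ of degree at most $g-2$, and let $X:U\to E$ be multiplication by $x$. Using instead a coordinate $z$ on $R'$ to embed $E$ in $\CC(z)$, we put
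$$
 \hat P:=(P,XP)\in\CC(z)^2\qquad\text{for }P\in U.
$$
These vectors form a $\CC$-subspace $\hat U$ of dimension $g-1$. We denote by $\Lambda$ the span of the determinants $\det(\hat P,\hat Q)$, and by $S$ the scheme $R\cap R'$.
\end{definition}

The quadrics $P\cdot XQ-Q\cdot XP$ span $I$ and cut out $R$ as a scheme. So $\Lambda=(I+I')/I'$ is a linear system of degree $2g-2$ on $R'$, with base divisor $S$.

\begin{prop}\label{prop:bound}
We have $\dim B=g+1$, $\dim\Lambda=g-2$, and $T=(I+I')^\perp$.
\end{prop}
\begin{proof}
By proposition \ref{prop:distinct} we have $\Lambda\ne0$, so $\hat U$ spans $\CC(z)^2$ over $\CC(z)$. For a non-zero $P\in U$ consider
\begin{equation}\label{V12}
 V_1:=\{f\in\CC(z): f\hat P\in\hat U\},\qquad V_2:=\det(\hat P,\hat U).
\end{equation}
These spaces are non-zero, their dimensions add up to $g-1$, and $V_1V_2\subset\Lambda$. Lemma \ref{lm:prod} gives $\dim\Lambda\ge g-2$, and so
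$$
 g+1\le\dim T\le\dim(I+I')^\perp=2g-1-\dim\Lambda\le g+1 . \qedhere
$$
\end{proof}

This proves the inequality in theorem \ref{thm:main}. {\em From now on we assume that $g\ge7$}, and determine when equality holds.

\begin{prop}\label{prop:cases}
One of the following holds:
\begin{enumerate}
\item[(a)] $\deg S=g+1$;
\item[(b)] $\deg S=g$, and some isomorphism $R\to R'$ fixes each point of $S$;
\item[(c)] there are a subspace $E_0\subset E$ of dimension $g-2$ and a linear map $\sigma:E_0\to E$ which on $R$ is multiplication by a function $u$ of degree two, and on $R'$ is multiplication by a function $u'$ of degree two.
\end{enumerate}
\end{prop}
\begin{proof}
We will use two simple facts. For a function $f$ of degree $e$ on $R$ or on $R'$, the space $\{P\in E:fP\in E\}$ has dimension $\max(g-e,0)$. If $\Lambda$ is a progression whose ratio has degree one, then its moving part has degree $g-3$, and (a) holds.

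The kernel of $\bigwedge^2U\to\Lambda$ has codimension $g-2$, while the Grassmannian of planes in $U$ has dimension $2g-6$. So this kernel contains a non-zero decomposable element, and we can choose $P$ in \eqref{V12} with $\dim V_1\ge2$. In any case $\Lambda=V_1V_2$ by dimension.

Suppose first that $\dim V_2\ge2$. By lemma \ref{lm:prod}, $\Lambda$ is a progression with some ratio $u'$. In a basis of $\CC(z)^2$ chosen from $\hat U$, the coordinates of the elements of $\hat U$ are ratios of elements of $\Lambda$, and thus lie in $\CC(u')$. Hence $\hat U$ generates a rank two bundle on the $u'$-line. Its determinant is generated by a progression of dimension $g-2$, and so has degree $g-3$. The bundle therefore has exactly $g-1$ independent sections, which means that $\hat U$ consists of all its sections. Those vanishing at $u'=\infty$ give a subspace $U_0\subset U$ of dimension $g-3$ with $u'\hat U_0\subset\hat U$.

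Let $E_0:=\{Q\in E:u'Q\in E\}$, computed on $R'$, and let $\sigma:E_0\to E$ be multiplication by $u'$. The inclusion $u'\hat U_0\subset\hat U$ says that
$$
 U_0+XU_0\subset E_0,\qquad \sigma U_0\subset U,\qquad \sigma X=X\sigma\ \text{ on }U_0 .
$$
Since $\dim(U_0+XU_0)\ge g-2$, we get $\deg u'\le2$. If $\deg u'=1$, then (a) holds. If $\deg u'=2$, then $E_0=U_0+XU_0$ has dimension $g-2$. By lemma \ref{lm:prod}, applied on $R$, there is a polynomial $Q$ such that $U_0$ and $E_0$ are spanned by the $x^jQ$ with $0\le j\le g-4$ and $0\le j\le g-3$, respectively. So on $R$ the map $\sigma$ is multiplication by $u:=\sigma(Q)/Q$, and $\deg u\le 2$. Computing on $R'$ we see that $E_0+\sigma E_0=E$. As $E_0$ is a progression with ratio $x$, this is impossible if $\deg u\le1$. Thus (c) holds.

Suppose now that $\dim V_2=1$. Then there is a subspace $U_1\subset U$ of dimension $g-2$ on which $X$ acts, on $R'$, as multiplication by a function $t$, and $\Lambda$ is a multiple of $U_1\subset\CC(z)$. The function $t$ is non-constant because $X$ has no eigenvectors, and $\deg t\le2$. If $\deg t=2$, then $U_1=\{Q\in E:tQ\in E\}$ is a progression with ratio $z$, and (a) holds. If $\deg t=1$, we take $z=t$. Then $U_1$ is a hyperplane in the space of polynomials in $z$ of degree at most $g-2$. If this linear system of degree $g-2$ has a base point, we again get (a). Otherwise $\deg S=g$, and for each point of $S$ there is a $Q\in U_1$ such that the linear forms $Q$ and $XQ$ do not both vanish there. Their ratio at this point is equal both to $x$ and to $z$, which gives (b).
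\end{proof}

\section{Families of dimension $g+1$}
Cases (a) and (b) do occur for pairs of rational normal curves. We will show that they cannot occur in a family of isogenies. Since $T=(I+I')^\perp$, every functional on $\Sym^2E$ that factors through the restriction to a subscheme of $S$ is a tangent vector to $B$, and is supported on that subscheme for both curves. We may assume that the points of $S$ are sections over $B$ of constant multiplicity, each contained in or disjoint from $\calW$, and likewise for $\calW'$. We can then compare the expansions \eqref{local} on $R$ and on $R'$.

\begin{lm}\label{lm:osc}
At each point $p\in S$ the osculating planes of $R$ and $R'$ have a line through $p$ in common.
\end{lm}
\begin{proof}
Take $\xi\ne0$ supported on $p$. For a local section $P$ of $E(-p)$, the value of $\nabla_\xi P$ at $p$ depends only on the value of $P$ at $b$. By \eqref{local} with $k=1$, this functional on $E(-p)$ is non-zero, and it vanishes on $E(-3p)$, whether the latter is computed on $R$ or on $R'$. It therefore defines the required line.
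\end{proof}

\begin{lm}\label{lm:reduced}
The scheme $S$ is reduced.
\end{lm}
\begin{proof}
Suppose that $R$ and $R'$ are tangent at $p$. For $k=1,2$ let $\nabla_k$ be the derivative in a direction supported on $kp$ but not on $(k-1)p$. Let $F^j$ and $F'^j$ be the subbundles $E(-jp)$ computed on $R$ and on $R'$; they agree for $j\le2$.

The number $\theta$ is the same for both curves. Indeed, if say $\theta=0$ and $\theta'=\frac12$, take a section $P$ of $F^2$ that is not in $F^3$. By \eqref{local} on $R$ the differential $\nabla_1P$ does not vanish at $p$, while by \eqref{local} on $R'$ it does. Next, for $j\ge2$ and $k=1$, a section $P$ of $F^j$ has its value in $F^{j+1}$ if and only if $\nabla_1P\in F^{j-m+1}$, and similarly on $R'$. By induction, $F^j=F'^j$ for all $j$.

Choose local sections $P_0,\ldots,P_{g-1}$ of $E$ with $P_j$ vanishing along $p$ to order exactly $j$. We use $w:=P_1/P_0$ as the coordinate on both curves, and scale the $P_j$ so that their expansions on $R$ and on $R'$ are
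$$
 [P_j]=w^j+\ldots,\qquad [P_j]'=\lambda_jw^j+\ldots,\qquad\lambda_0=\lambda_1=1 .
$$
Comparing the leading terms of $\nabla_kP_j$ gives $c\lambda_{j-m}=c'\lambda_j$ for $j\ge m$. So $\lambda_j/\lambda_{j-m}$ does not depend on $j$. For $\theta=\frac12$ we can take $m=1$, and then all $\lambda_j=1$. For $\theta=0$, taking $m=2$ gives $\lambda_3=\lambda_2$ and $\lambda_4=\lambda_2^2$, while taking $m=3$ gives $\lambda_4=\lambda_3$. Again all $\lambda_j=1$.

Put $\delta(P):=[P]-[P]'$. Since $R\neq R'$, there is an integer $d\ge1$ such that
$$
 \delta(P_j)=\varepsilon_jw^{j+d}+\ldots
$$
for all $j$, identically near $b$, with the $\varepsilon_j$ not all zero at $b$. Note that $\varepsilon_0=\varepsilon_1=0$. Subtracting the two versions of \eqref{local} we get, for $j\ge k$,
$$
 \delta(\nabla_kP_j)=\partial_\xi\delta(P_j)+\calD\,\delta(P_j)+(\calD-\calD')[P_j]' .
$$
The first three terms are $O(w^{j+d-m})$, and hence so is the last. If the first order operator $\calD-\calD'$ is non-zero, its leading part sends $w^j$ to $(\alpha j+\beta)w^{j+e}$, where $\alpha j+\beta$ vanishes for at most one $j$. Thus $e\ge d-m$. Taking the coefficient of $w^{j+d-m}$, we conclude that
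$$
 r_j:=(j+d-k+\theta)\,\varepsilon_j-(j-k+\theta)\,\varepsilon_{j-m},\qquad k\le j\le g-1,
$$
is an affine-linear function of $j$. (The undefined term $\varepsilon_{-1}$ appears only with coefficient zero.)

For $k=1$ we have $r_1=0$, so $r_j=(j-1)r_2$. This determines every $\varepsilon_j$ as a multiple of $\varepsilon_2$, and so $\varepsilon_2\neq0$. In particular
$$
\begin{aligned}
 \frac{\varepsilon_3}{\varepsilon_2}&=\frac{2(d+1)}{d+2},&\quad \frac{\varepsilon_4}{\varepsilon_2}&=\frac{3(d+2)}{d+3}&&\quad\text{if }\theta=0,\\
 \frac{\varepsilon_3}{\varepsilon_2}&=\frac{4d+11}{2d+5},&\quad \frac{\varepsilon_4}{\varepsilon_2}&=\frac{12d^2+76d+122}{(2d+5)(2d+7)}&&\quad\text{if }\theta=\tfrac12 .
\end{aligned}
$$
For $k=2$ we must have $r_2-2r_3+r_4=0$. Substituting the values above, we find that $(r_2-2r_3+r_4)/\varepsilon_2$ is equal, in the two cases, to
$$
 3-\frac4{d+2}+\frac3{d+3}\qquad\text{and}\qquad\frac12\left(\frac4{2d+5}+\frac3{2d+7}-1\right).
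$$
For $d\ge1$ the first number is positive and the second is negative, a contradiction.
\end{proof}

\begin{prop}\label{prop:exclude}
Cases (a) and (b) of proposition \ref{prop:cases} do not occur.
\end{prop}
\begin{proof}
In either case $S$ contains $g$ distinct points $s_1,\ldots,s_g$, by lemma \ref{lm:reduced}. They are linearly independent. Taking them as the coordinate points, we can parameterize $R$ and $R'$ by
$$
 x\mapsto\Bigl(\frac1{x-x_j}\Bigr)_{j=1}^g,\qquad z\mapsto\Bigl(\frac{\mu_j}{z-z_j}\Bigr)_{j=1}^g,\qquad\mu_j\ne0 .
$$
Modulo $s_i$, the tangent line to $R$ at $s_i$ is spanned by the vector with entries $(x_j-x_i)^{-1}$, $j\ne i$. The osculating plane is spanned by this vector and the one with entries $(x_j-x_i)^{-2}$. So lemma \ref{lm:osc} provides a non-zero linear combination $f_i$ of $(x-x_i)^{-1}$ and $(x-x_i)^{-2}$, and a non-zero linear combination $f_i'$ of $(z-z_i)^{-1}$ and $(z-z_i)^{-2}$, such that
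\begin{equation}\label{osc}
 f_i(x_j)=\mu_jf_i'(z_j)\qquad\text{for all }j\ne i .
\end{equation}

In case (b) we may take $z_j=x_j$. Multiplying \eqref{osc} by $(x_j-x_i)^2$, we see that no $g-1$ of the vectors $(1,x_j,\mu_j,\mu_jx_j)$ span $\CC^4$. As $g-1\ge4$, all $g$ of them do not span it either. Hence there are non-zero polynomials $\ell,\ell'$ of degree at most one with $\ell(x_j)=\mu_j\ell'(x_j)$ for all $j$. If $\ell$ and $\ell'$ are proportional, then there is an $i$ such that the $\mu_j$ with $j\ne i$ are all equal. Then $R$ and $R'$ are tangent at $s_i$, contrary to lemma \ref{lm:reduced}. Otherwise neither $\ell$ nor $\ell'$ vanishes at any $x_j$. The point $\bigl(1/\ell'(x_j)\bigr)_j=\bigl(\mu_j/\ell(x_j)\bigr)_j$ then lies on both curves, contrary to $\deg S=g$.

In case (a) we place the remaining point $s_0$ of $S$ at $x_0=z_0=\infty$, so that we can take all $\mu_j=1$. Consider the $g+1$ points $p_j:=(x_j,z_j)$ of $R\times R'$, and the curves
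$$
 \Sigma_i:=\{f_i(x)=f_i'(z)\}\subset R\times R' .
$$
By \eqref{osc} each $\Sigma_i$ passes through all the $p_j$. It is reduced, has bidegree at most $(2,2)$, and contains no fiber of either projection. It meets the two fibers through $p_i$ only at $p_i$, so each of its components passes through $p_i$. If its bidegree is $(2,2)$, then it is singular at $p_i$. Renumbering the points of $S$ gives a curve $\Sigma_0$ with the same properties.

Suppose that some $\Sigma_i$ is irreducible and not of bidegree $(1,1)$. It shares at least $g+1\ge8$ points with each $\Sigma_j$. We have $\Sigma_i\cdot\Sigma_j\le8$, and in case of equality one of the shared points is singular on $\Sigma_i$. Hence $\Sigma_i\subset\Sigma_j$ for all $j$, and $\Sigma_i$ meets each fiber through any $p_j$ in a single point. But one of the projections of $\Sigma_i$ has degree two, and its discriminant has at most four zeroes. This is a contradiction.

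So each $\Sigma_i$ is a union of at most two irreducible curves of bidegree $(1,1)$ through $p_i$. Some component $\Gamma$ of $\Sigma_0$ contains at least $1+g/2>4$ of the points $p_j$. Since $\Gamma\cdot\Sigma_j\le4$, the curve $\Gamma$ is a component of every $\Sigma_j$, and so passes through every $p_j$. Thus an affine change of $z$ makes $z_j=x_j$ for all $j$. Then $R=R'$, contrary to proposition \ref{prop:distinct}.
\end{proof}

It remains to recognize case (c). The relation between $C$ and $C'$ that we will find is a case of the bigonal construction, see \cite{pantazis}.

\begin{proof}[Proof of theorem \ref{thm:main}]
The inequality was obtained in proposition \ref{prop:bound}. Let $g\ge7$. By proposition \ref{prop:exclude} we are in case (c), and we may assume that $E_0,\sigma,u,u'$ vary holomorphically with $b$. The functions $u$ and $u'$ exhibit $C$ and $C'$ as four-sheeted covers of one projective line, whose coordinate we also call $u$. Our aim is to compare the monodromy of these two covers.

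Away from the branch values, choose locally two sheets of $C$ that are not exchanged by the hyperelliptic involution. For $P\in E$ let $\rho(P)\in\CC^2$ be the column of the values of $P/du$ on these sheets, and define $\rho'(P)$ similarly using $C'$. Over a point $u_0$ the maps $\rho,\rho':E\to\CC^2$ are surjective, and have the same kernel $(\sigma-u_0)E_0$. Hence
$$
 \rho'=M\rho
$$
for an invertible matrix $M$ depending holomorphically on $(b,u)$. The components of $\rho$ and $\rho'$ represent points of $R$ and $R'$. Since $R\cap R'$ is finite, for general $u$ no entry of $M$ vanishes.

We claim that $M$ does not depend on $u$. The fibers $D\subset R$ and $D'\subset R'$ over a general $u_0$ span the same line in $\PP(E^*)$. The functionals supported on $D$ and those supported on $D'$ form two planes in the three-dimensional space dual to the quadrics on this line. So they have a common element $\xi\ne0$, which lies in $(I+I')^\perp=T$. Let $A$ and $A'$ be the diagonal matrices formed by the values of $\tilde\xi(u)$ and $\tilde\xi'(u')$ on the chosen sheets. For $P$ with value in $E(-D)=E(-D')$, formula \eqref{lie} reads
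$$
 \rho(\nabla_\xi P)=\partial_\xi\rho(P)+\partial_u\bigl(A\rho(P)\bigr),
$$
and similarly for $\rho'$. Substituting $\rho'=M\rho$ we obtain
$$
 (A'M-MA)\,\partial_u\rho(P)+\bigl(\partial_\xi M+\partial_u(A'M)-M\partial_uA\bigr)\rho(P)=0 .
$$
The space $E(-D)$ is a complete linear system of degree $g-3\ge3$ on $R$. So for general $u$ the pair $(\rho(P),\partial_u\rho(P))$ takes all values in $\CC^4$, and both matrix coefficients vanish. As $M$ has no zero entries, $A'M=MA$ implies that $A$ and $A'$ are equal scalar matrices. The second coefficient now gives
\begin{equation}\label{flat}
 \partial_\xi M+\tilde\xi(u)\,\partial_uM=0 .
\end{equation}
Apply this to $g+2$ general values of $u_0$. The corresponding vectors $\xi_i\in T$ satisfy a non-trivial linear relation $\sum c_i\xi_i=0$. The function $\tilde\xi_i(u)$ on $R$ has a pole over the $i$-th value and is regular over the others, so $\sum c_i\tilde\xi_i(u)\ne0$. Thus \eqref{flat} gives $\partial_uM=0$, as claimed.

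We now fix $b$. Analytic continuation in $u$ transforms $\rho$ by a group $G$ of signed permutation matrices. Since $M$ is constant, $C$ and $C'$ are the covers associated with the $G$-orbits of the row vector $(1,0)$ and of a row of $M$, respectively. Both orbits have four elements. If $|G|=4$, then $C$ has at least four automorphisms, contrary to proposition \ref{prop:end}. So $G$ is the full dihedral group of order eight. Each row of $M$ is then fixed by a reflection and has no zero entry, so it is proportional to $(1,\pm1)$. Thus $C'$ is the cover associated with the orbit of $(1,1)$.

Let $n_1,n_2,n_3,n_4$ be the numbers of branch values whose local monodromy is, respectively, a reflection in an axis, a reflection in a diagonal, an element of order four, and $-1$. Counting the branch points of $R\to\PP^1$, of $R'\to\PP^1$ and of $C\to R$ gives
$$
 n_2+n_3=2,\qquad n_1+n_3=2,\qquad n_1+n_3+2n_4=2g+2 .
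$$
Hence $n_4=g$, and there are $g+4-n_3$ branch values in all. Since $C$ has $g+1$ moduli, $n_3=0$. We put the two branch values of the second type at $0$ and $\infty$, so that $u=x^2$. We scale $x$ so that the Weierstrass points over the two values of the first type are $v$ and $1/v$; note that $v^4\neq1$. Then $C$ is given by
$$
 y^2=(x-v)(x-v^{-1})\,H(u),\qquad H(u):=\prod_{j=1}^g(u-a_j),
$$
which is the first curve in \eqref{mestre}. In particular $Z=\calN_g$, and the parameters $v,a_j$ are general.

Let $y_1,y_2$ be the values of $y$ on the two chosen sheets, which lie over $x$ and $-x$. Then $y_1+y_2$ and $y_1y_2$ are functions on $C'$, and hence so is
$$
 z:=\frac{v\,y_1y_2}{(u-v^2)H(u)},\qquad\text{which satisfies}\quad z^2=\frac{v^2u-1}{u-v^2}.
$$
Using $y_1^2+y_2^2=2(u+1)H(u)$ and $u=(v^2z^2-1)/(z^2-v^2)$, we find
$$
 (y_1+y_2)^2={\rm const}\cdot\frac{(z+v)(vz-1)}{(z^2-v^2)^{g+1}}\prod_{j=1}^g(z^2-b_j).
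$$
This is not a square in $\CC(z)$, so $z$ and $y_1+y_2$ generate the function field of $C'$. Removing the square factors, and replacing $z$ by $-z$ if $g$ is odd, we get the second curve in \eqref{mestre}.

Finally, the group $\operatorname{Hom}(J(C),J(C'))$ is infinite cyclic by proposition \ref{prop:end}. Mestre's isogeny generates it, since its kernel does not contain the full $n$-torsion subgroup for any $n>1$. So $\varphi$ is a multiple of Mestre's isogeny.
\end{proof}

In particular the hyperelliptic case of the theorem of Naranjo and Pirola holds on every subvariety of $\calH_g$ of codimension at most $g-3$:

\begin{cor}
Let $Z\subset\calH_g$ be closed and irreducible. Suppose either that $\dim Z\ge g+2$, or that $g\ge7$, $\dim Z=g+1$ and $Z\ne\calN_g$. Then a very general $C\in Z$ is the only hyperelliptic curve whose Jacobian is isogenous to $J(C)$.
\end{cor}

\begin{rem}
Some restriction on the genus is needed for the uniqueness of Mestre's isogenies, since for $g=2$ every Hecke correspondence gives a family with $g+1$ moduli. We have not classified the families of dimension $g+1$ for $3\le g\le6$. Our argument also uses that both curves are hyperelliptic. For $Z=\calH_g$ and $g\ge4$, isogenies to non-hyperelliptic Jacobians are excluded in \cite{np}, but we do not determine the largest dimension of a family of such isogenies.
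\end{rem}

\end{document}
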